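\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\osc}{osc}

\title[Viscous Shocks of Arbitrary Size]{Sharp $L^p$ Stability and Entropy Contraction for Scalar Viscous Shocks of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider 1D scalar conservation laws with nonlinear dissipation. When the flux and the dissipation potential are uniformly convex with constant $\Lambda$, we prove that every viscous shock is stable up to a shift in every $L^p$, for perturbations of any size and uniformly in the viscosity. The stability constant is of order $\Lambda^{3(1-1/p)}$, and this order is optimal. We also construct, for each shock, an entropy whose unweighted relative entropy decreases up to a shift. Both the stability and the contraction extend to Lax shocks of non-convex fluxes. If the entropy is instead prescribed, we show that contraction can fail for every weight.
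\end{abstract}

\maketitle

Our subject is the scalar equation
\begin{equation}\label{eq:main}
\del_t u+\del_x[Q(u)]=\nu\,\del_{xx}\eta'(u),\qquad x\in\R,\ t>0,
\end{equation}
where $\nu>0$ and $Q,\eta$ are smooth with $\eta''>0$. The principal case is that in which, for some $\Lambda\ge1$,
\begin{equation}\label{eq:convex}
\Lambda^{-1}\le Q'',\ \eta''\le\Lambda\quad\text{on }\R.
\end{equation}

Let $s_->s_+$ and $\sigma=(Q(s_-)-Q(s_+))/(s_--s_+)$. These states form a \emph{Lax shock} if the graph of $Q$ lies strictly below its chord on $(s_+,s_-)$ and $Q'(s_+)<\sigma<Q'(s_-)$. Under \eqref{eq:convex} every pair $s_->s_+$ does so. A Lax shock has a decreasing profile $s$, with $s(\pm\infty)=s_\pm$, such that $s(x-\sigma t)$ solves \eqref{eq:main}. By a \emph{shift} we mean a Lipschitz function $\gamma:[0,\infty)\to\R$ with $\gamma(0)=0$, and we write
\[ s_\gamma(x,t):=s(x-\sigma t-\gamma(t)). \]

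Stokols \cite{St} proved that if \eqref{eq:convex} holds and the shock is sufficiently small, then each solution admits a shift with $\norm{u(t)-s_\gamma(t)}_{L^2}^2\le4\Lambda^2\norm{u_0-s}_{L^2}^2$. We remove the restriction on the shock, treat all $L^p$ norms at once, and find the correct dependence on $\Lambda$.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Assume \eqref{eq:convex}, let $\nu>0$, and let $s$ be a shock of any size $s_--s_+=2\eps$. For every solution $u$ of \eqref{eq:main} with datum $u_0\in L^1+L^\infty$ there is a shift $\gamma$ with $|\gamma'|\le\Lambda\eps$ such that
\begin{equation}\label{eq:Lp}
\norm{u(t)-s_\gamma(t)}_{L^p}\le C\Lambda^{3(1-1/p)}\norm{u_0-s}_{L^p}
\qquad\text{for all }t\ge0,\ 1\le p\le\infty .
\end{equation}
If $\eta''$ is constant, the factor $\Lambda^{3(1-1/p)}$ can be replaced by $\Lambda^{1-1/p}$.

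Without \eqref{eq:convex}, the same conclusion holds for every Lax shock, with a stability constant and a bound on $|\gamma'|$ that depend only on $Q$, $\eta$ and $s_\pm$.
\end{theorem}

The bound on $\gamma'$ depends neither on $\nu$ nor on the perturbation. Smoothness of $Q$ and $\eta$ is only a convenience in the first part; see the end of its proof. We have not optimized $C$, so for small shocks the constant of \cite{St} may be numerically smaller.

The estimate in \cite{St} comes from a contraction. Write $f(u|s):=f(u)-f(s)-f'(s)(u-s)$. It is shown there that $\int a\,\eta(u|s_\gamma)\,dx$ decreases for a suitable weight $a$ that moves with the shock. Large shocks also have a contraction, if one adapts the entropy to the shock. No weight is then needed.

\begin{theorem}\label{thm:contraction}
Suppose that $|Q''|\le\Lambda$ and $\Lambda^{-1}\le\eta''\le\Lambda$, and let $s_\pm$ form a Lax shock. There are a constant $c>0$ and a function $H\in C^{1,1}(\R)$ with $c\le H''\le1/c$, depending only on $Q,\eta,s_\pm$, such that the following holds. For every $\nu>0$ and every solution with $u_0-s\in L^2$ there is a shift $\gamma$ for which
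\[ t\longmapsto\int H(u|s_\gamma)\,dx+c\int_0^t\Big(|\gamma'|^2+\nu\int\big|\del_x\big(\eta'(u)-\eta'(s_\gamma)\big)\big|^2dx\Big)dt' \]
is non-increasing.
\end{theorem}

For solutions with values in a fixed bounded interval, the bounds on $Q''$ and $\eta''$ can always be arranged by modifying $Q$ and $\eta$ outside it. Thus Theorem~\ref{thm:contraction} applies to such solutions for any smooth flux.

Our last result shows that neither the constant $4\Lambda^2$ nor the entropy $\eta$ can be kept for general shocks.

\begin{theorem}\label{thm:negative}
\begin{enumerate}[label=(\alph*)]
\item There is an absolute constant $c>0$ such that for all $\Lambda\ge8$ and $\nu,\eps>0$ there are $Q,\eta$ satisfying \eqref{eq:convex} and a shock of size $2\eps$ with the following property. For each $p\in[1,\infty]$, some solution with $u_0-s\in C_c^\infty\setminus\{0\}$ satisfies, at some time $t$,
\[ \inf_{h\in\R}\norm{u(t)-s(\cdot-h)}_{L^p}\ge c\Lambda^{3(1-1/p)}\norm{u_0-s}_{L^p}. \]
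With $\eta''\equiv1$ the same is true with the factor $\Lambda^{1-1/p}$.
\item Let $\eta(u)=u^2/2$ and $\nu=1$. There are a flux satisfying \eqref{eq:convex} for some $\Lambda$ and a stationary shock with the following property. For every positive $a\in C^1(\R)$ with $a,a'$ bounded, there is a solution with $u_0-s\in C_c^\infty$ such that, for every shift $\gamma$,
\[ \frac{d}{dt}\Big|_{t=0^+}\int a(x-\gamma(t))\,\eta(u|s_\gamma)\,dx>0 . \]
\end{enumerate}
\end{theorem}

The relative entropy method goes back to Dafermos \cite{Da} and DiPerna \cite{Di}. Leger \cite{Le} used it to prove $L^2$ contraction up to a shift for inviscid shocks of convex scalar laws. For viscous shocks and large perturbations, contraction was obtained by Kang and Vasseur \cite{KV} for fluxes close to that of Burgers, and by Kang \cite{Ka} and Stokols \cite{St} for small shocks. Kang, Kwon and Shim \cite{KKS} recently treated degenerate shocks of nearly cubic fluxes; these are not Lax shocks and are not covered here. Large shocks under small perturbations were studied by Kang, Vasseur and Wang \cite{KVW} with a shift depending also on $x$, and by Vasseur, Wang and Zhang \cite{VWZ} for $Q(u)=u^k$, $2\le k\le4$. The latter paper describes contraction for large viscous shocks as largely open, even for scalar laws.

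On the negative side, \cite{KV} contains a counterexample with $a\equiv1$. Blochas and Cheng \cite{BC} showed, for fluxes of superpolynomial growth, that each fixed shape of weight fails for suitably large shocks. In Theorem~\ref{thm:negative}(b) the flux has quadratic growth and a single shock defeats all weights. Convergence to a shock as $t\to\infty$ is a separate and classical question, for which we refer to Il'in and Oleinik \cite{IO}, Freist\"uhler and Serre \cite{FS}, and, in $L^p$, Kenig and Merle \cite{KM}.

To prove Theorem~\ref{thm:main} we first establish the case $p=\infty$. The main tool is a two-point maximum principle, in the spirit of the gradient estimates of Kruzhkov and of Andrews and Clutterbuck (see \cite{AC}). We then interpolate with the $L^1$ contraction \cite{Kr} by truncating the perturbation, as in nonlinear interpolation theory \cite{Ta}. Each truncation has its own shift, and we show that one of these shifts serves for all of them.

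In Theorem~\ref{thm:contraction} the shift is defined by a linear feedback as in \cite{KV}. The freedom to choose the entropy was already used in \cite{Ka}. Our $H''$ is a bounded version of the weight that symmetrizes the linearized equation (compare Sattinger \cite{Sa}). The proof of Theorem~\ref{thm:negative}(b) follows the scheme of \cite{KV,BC}, which is to look for data on which the shift has no first-order effect.

Section~\ref{sec:time} normalizes the equation and computes the two time derivatives we need. Section~\ref{sec:lemmas} contains the lemmas behind the $L^\infty$ estimate, and Section~\ref{sec:functional} bounds the entropy dissipation from below. Theorems~\ref{thm:main} and~\ref{thm:contraction} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:negative} in Section~\ref{sec:examples}.

\section{Time derivatives}\label{sec:time}

We use the following standard facts (see \cite{LSU,Kr,KR}). A bounded datum gives a unique bounded solution, which is smooth for $t>0$. Solutions obey the comparison principle and the contraction $\norm{u(t)-v(t)}_{L^1}\le\norm{u_0-v_0}_{L^1}$. Uniformly bounded data converging in $L^1_{loc}$ give solutions converging in $L^1_{loc}$ at each time. For data in $L^1+L^\infty$, the solution is defined by $L^1$ continuity.

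We remove $\nu$ by the change $(x,t)\mapsto(x/\nu,t/\nu)$, pass to the frame of the shock, and replace $u$ by $(u-s_+)/(s_--s_+)$. The equation becomes
\begin{equation}\label{eq:normal}
u_t=\del_x m[u],\qquad m[u]:=\del_xA(u)+\phi(u),
\end{equation}
where $A'>0$, $\phi(0)=\phi(1)=0$, $\phi>0$ on $(0,1)$, and $\phi'(0)>0>\phi'(1)$. The profile decreases from $1$ to $0$ and satisfies $m[s]=0$. We take $s(0)=1/2$. Further dilations of $x$ and $t$ multiply $A$ and $\phi$ by arbitrary positive constants, and multiply speeds by the same constant as $\phi$. None of these changes affects the constant in \eqref{eq:Lp}. We work with \eqref{eq:normal} until the end of Section~\ref{sec:proof}.

The first quantity we differentiate compares a solution, between two points, with the steady states $m=-K$.

\begin{proposition}[Two-point functional]\label{prop:twopoint}
Let $v$ solve \eqref{eq:normal}, let $K$ be a constant with $\phi(v)+K>0$, and let $\ell$ be an affine function. Put $q:=(m[v]+K)/(\phi(v)+K)$ and
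\begin{equation}\label{eq:I}
I(x,y,t):=-\int_x^y\ell(v)\,q\,dx'=\int_{v(y,t)}^{v(x,t)}\frac{\ell A'}{\phi+K}\,dr-\int_x^y\ell(v)\,dx'.
\end{equation}
If $t>0$ and $q(x,t)=q(y,t)=0$, then
\[ \del_tI=\big(\ell(v)A'(v)q_x\big)(x,t)-\big(\ell(v)A'(v)q_x\big)(y,t). \]
\end{proposition}

\begin{proof}
The two expressions in \eqref{eq:I} agree because $q=1+A'(v)v_x/(\phi(v)+K)$. At a zero of $q$ we have $m[v]=-K$ and $v_t=(\phi(v)+K)q_x$. The first integral on the right therefore gives the stated terms. The second has derivative $\ell'\cdot(m[v](y)-m[v](x))=0$.
\end{proof}

The second quantity is the relative entropy. For parameters $\delta,\delta'\in(0,1/2)$, define $H$ and $\rho$ by
\begin{equation}\label{eq:H}
H''=\frac{A'}{\mu},\qquad
\mu:=\begin{cases}\phi+\delta&\text{on }[0,1],\\ \delta'&\text{elsewhere,}\end{cases}
\qquad \rho:=-\del_xH'(s)=\frac{\phi(s)}{\phi(s)+\delta}.
\end{equation}
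For $u\in s+H^1(\R)$ we set
\[ w:=A(u)-A(s),\qquad Y(u):=\int\rho\,(u-s)\,dx,\qquad
\DD(u):=\int\Big(\frac{\del_xA(u)}{\mu(u)}+\rho\Big)m[u]\,dx . \]

\begin{proposition}[Relative entropy]\label{prop:entropy}
If $u$ is a bounded solution with $u_0-s\in L^2$ and $\gamma$ is a shift, then for almost every $t$
\begin{equation}\label{eq:ddt}
\frac{d}{dt}\int H(u|s_\gamma)\,dx=-\gamma'\,Y-\DD,
\end{equation}
where $Y$ and $\DD$ are evaluated at $u(\cdot+\gamma(t),t)$. Moreover, for any $u\in s+H^1$ with $0\le u\le1$ we have $\DD(u)=D(u)-B(u)$, where
\begin{align}
D(u)&:=\int\frac{j^2}{\mu(u)}\,dx,\qquad j:=\del_xA(u)+\rho\mu(u)=w_x+\rho\big(\phi(u)-\phi(s)\big),\label{eq:j}\\
B(u)&:=-\int\rho(1-\rho)\Big[\phi(u)-\phi(s)-\frac{\phi'(s)}{A'(s)}\,w\Big]dx.\notag
\end{align}
\end{proposition}

\begin{proof}
The usual energy estimate gives $u-s\in C_tL^2\cap L^2_tH^1$ and $u_t\in L^2_tH^{-1}$, locally in time. Since $H'$ is Lipschitz on bounded sets, the relative entropy is absolutely continuous, with derivative
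\[ \langle u_t,H'(u)-H'(s_\gamma)\rangle+\gamma'\int H''(s_\gamma)\,\del_xs_\gamma\,(u-s_\gamma)\,dx. \]
This is \eqref{eq:ddt}.

Now let $0\le u\le1$. The two forms of $j$ agree because $\del_xA(s)=-\rho\mu(s)$. Using $1-\rho=\delta/\mu(s)$ we find
\[ m[u]=j+(1-\rho)\big(\phi(u)-\phi(s)\big)=j+(1-\rho)\mu(u)-\delta . \]
Also $j/\mu(u)=\del_x(H'(u)-H'(s))$. Hence the integrand of $\DD$ is
\[ \frac{j\,m[u]}{\mu(u)}=\frac{j^2}{\mu(u)}+\del_x\big[(1-\rho)w-\delta(H'(u)-H'(s))\big]+\rho_xw+\rho(1-\rho)\big(\phi(u)-\phi(s)\big). \]
It remains to integrate and to note that $\rho_x=-\rho(1-\rho)\phi'(s)/A'(s)$.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

We begin by recording the constants on which Theorem~\ref{thm:main} depends. For $r\in(0,1)$, let $J_r$ be the smallest interval containing $r$ and $[\frac18,\frac78]$.

\begin{lemma}\label{lem:constants}
After a dilation of $x$ and $t$, there are constants $M\ge1$ and $1\le\kappa\le M^2$ such that
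\begin{gather}
|\phi'|\le1\quad\text{and}\quad\kappa^{-1}\le A'\le1\qquad\text{on }[-1/M,\,1+1/M],\label{eq:H1}\\
\min(r,1-r)\le M\phi(r)\quad\text{and}\quad\phi(r)\int_{J_r}\phi^{-2}\le M\qquad\text{for }0<r<1.\label{eq:H2}
\end{gather}
Under \eqref{eq:convex} one can take $M=156\Lambda$ and $\kappa=\Lambda^2$, or $\kappa=1$ if $\eta''$ is constant. Unit speed then corresponds to a speed of at most $3\Lambda^2\eps$ in the original variables.
\end{lemma}

\begin{proof}
The general statement holds because the zeros of $\phi$ at $0$ and $1$ are simple.

Assume \eqref{eq:convex}. The claim about $A'$ is clear. Divide $\phi$ by $2\eps$, so that $\Lambda^{-1}\le-\phi''\le\Lambda$. Then $P:=\max\phi$ lies in $[1/(8\Lambda),\Lambda/8]$, and
\[ P\ge\phi\big(r+\phi'(r)/\Lambda\big)\ge\phi(r)+\phi'(r)^2/(2\Lambda). \]
So $|\phi'|\le\sqrt{2\Lambda P}\le4\Lambda P$ on $[0,1]$, and $|\phi'|\le4\Lambda P+1\le12\Lambda P$ on $[-1/\Lambda,1+1/\Lambda]$. Dividing $\phi$ by $12\Lambda P$ gives \eqref{eq:H1}. The total factor is $24\eps\Lambda P\le3\Lambda^2\eps$.

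Now $\max\phi=1/(12\Lambda)$, so concavity gives $\min(r,1-r)\le12\Lambda\phi(r)$. Therefore
\[ \phi(r)\int_{1/8}^{7/8}\phi^{-2}\le12\Lambda\int_{1/8}^{7/8}\frac{dr'}{\min(r',1-r')^2}=144\Lambda . \]
Bounding $\phi$ below by its chord between $r$ and $1/2$ gives
$\phi(r)\,\big|\int_r^{1/2}\phi^{-2}\big|\le|r-\frac12|/\phi(\frac12)\le12\Lambda$. Together these prove \eqref{eq:H2}.
\end{proof}

For the rest of this section, $v$ is a solution such that
\begin{equation}\label{eq:small}
v_0-s\text{ is Lipschitz with compact support},\qquad|v_0-s|\le\lambda,\qquad0<\lambda\le\lambda_0:=\frac1{32M}.
\end{equation}
Its values lie in $[-\lambda,1+\lambda]$. When studying $v$ we may therefore modify $A$ and $\phi$ away from this interval and assume that the bounds \eqref{eq:H1} hold on $\R$. We will often use the consequences $|A(r)-A(r')|\le|r-r'|$ and $|\phi(r)-\phi(r')|\le|r-r'|$.

Let $S$ and $V_0$ be the primitives of $s$ and $v_0$ that vanish at $0$. Put $V(t):=V_0+\int_0^tm[v]\,dt'$, so that $V_x=v$ and $V_t=m[V_x]$.

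\begin{lemma}[Regularization]\label{lem:regularize}
There is a solution $\tilde v$ with values in $[-\lambda,1+\lambda]$, with a primitive $\tilde V$ satisfying $\tilde V_t=m[\tilde v]$, such that for all $x$ and $t\ge0$
\[ |m[\tilde v]|\le2\lambda,\qquad|\tilde V-V|\le2\lambda . \]
\end{lemma}

\begin{proof}
The function $W_0:=V_0-S$ is bounded and $\lambda$-Lipschitz. Consider the second-order ODE
\begin{equation}\label{eq:resolvent}
m[s+W']=W-W_0 .
\end{equation}
It has the form $W''=f(x,W,W')$ with $f$ continuous and of linear growth in $W'$, and the constants $\mp\norm{W_0}_\infty$ are lower and upper solutions. By the method of lower and upper solutions \cite{DH}, the zero Dirichlet problem on $[-n,n]$ has a solution between these constants. The equation and interpolation bound $W',W'',W'''$ independently of $n$. Letting $n\to\infty$ gives a solution on $\R$ with the same bounds. Set $\tilde V_0:=S+W$ and $\tilde v_0:=s+W'$. Then $\tilde v_0-\del_xm[\tilde v_0]=v_0$, so $\tilde v_0$ has values in $[-\lambda,1+\lambda]$ by the maximum principle.

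We claim that $|W-W_0|\le2\lambda$. Fix $x_0$, let $z$ solve $m[z]=\lambda$ with $z(x_0)=s(x_0)$, and put $G(x):=\int_{x_0}^x(z-s)$. Since
\[ \big(A(z)-A(s)\big)'=\lambda-\big(\phi(z)-\phi(s)\big), \]
the function $z-s$ has the sign of $x-x_0$, and $|G'|\ge|A(z)-A(s)|\ge\lambda|x-x_0|-G$. Integrating this differential inequality on each side of $x_0$ gives $G\ge\lambda(|x-x_0|-1)$. Hence $W-G$ attains its maximum at some $x_1$. There $\tilde v_0=z$ and $\tilde v_0'\le z'$, so $W-W_0=m[\tilde v_0]\le\lambda$ at $x_1$. Thus
\[ W(x_0)\le W(x_1)-G(x_1)\le\lambda+W_0(x_1)-\lambda(|x_1-x_0|-1)\le W_0(x_0)+2\lambda . \]
The lower bound follows in the same way from $m[z]=-\lambda$.

By \eqref{eq:resolvent}, both estimates of the lemma hold at $t=0$. Let $\tilde v$ be the solution with datum $\tilde v_0$, and $\tilde V(t):=\tilde V_0+\int_0^tm[\tilde v]\,dt'$. The function $m=m[\tilde v]$ solves $m_t=(A'(\tilde v)m_x)_x+\phi'(\tilde v)m_x$. The difference $\Delta=V-\tilde V$ solves $\Delta_t=A'(v)\Delta_{xx}+b\,\Delta_x$, where $b$ is bounded on finite time intervals because $\tilde v_x$ is. The maximum principle propagates both estimates.
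\end{proof}

We locate the shock by means of the primitive. If $U-S$ is bounded, define
\[ U^*(r):=\sup_x\,\big(U(x)-rx\big)\quad(0<r<1),\qquad\X(U):=2\big(U^*(\tfrac14)-U^*(\tfrac34)\big). \]
It follows from the definition that
\begin{equation}\label{eq:Xlip}
|\X(U_1)-\X(U_2)|\le2\osc(U_1-U_2).
\end{equation}
Let $h:(0,1)\to\R$ be the inverse function of $s$. Then $h'=-A'/\phi$ and $(S^*)'=-h$.

\begin{lemma}[Almost steady states]\label{lem:steady}
Let $z\in C^1(\R)$ have values in $[-\lambda,1+\lambda]$ and a primitive $Z$ with $Z-S$ bounded. If $|m[z]|\le2\lambda$, then with $X:=\X(Z)-\X(S)$ we have
\[ |A(z)-A(s(\cdot-X))|\le11M\lambda . \]
\end{lemma}

\begin{proof}
Let $r_0:=4M\lambda\le1/8$. On $[r_0,1-r_0]$ we have $\phi\ge4\lambda$, so $\frac12\phi(z)\le-\del_xA(z)\le\frac32\phi(z)$ whenever $z$ lies in this interval. Since $Z-S$ is bounded, $z$ takes values on both sides of the interval. It therefore crosses each level $r\in[r_0,1-r_0]$ exactly once, downwards, at a point $\xi(r)$. We have $(Z^*)'=-\xi$, so $X$ is the mean of $\xi-h$ over $[\frac14,\frac34]$. Also $\xi'=-A'/(\phi-m[z])$, so $|\xi'-h'|\le4\lambda\phi^{-2}$. Consequently
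\[ |\xi(r)-h(r)-X|\le4\lambda\int_{J_r}\phi^{-2}. \]

Fix $x$ with $z(x)\in[r_0,1-r_0]$. Let $T$ be the closed interval between $z(x)$ and $s(x-X)$, and let $r$ be the point of $T$ nearest to $1/2$. Then $r\in[r_0,1-r_0]$, the point $x$ lies between $\xi(r)$ and $h(r)+X$, and $J_r\subset J_{r'}$ for every $r'\in T$. Integrate $\del_xA(z)$ between $\xi(r)$ and $x$, and $\del_xA(s(\cdot-X))$ between $x$ and $h(r)+X$. By \eqref{eq:H2},
\[ |A(z(x))-A(s(x-X))|\le\tfrac32\max_T\phi\cdot4\lambda\int_{J_r}\phi^{-2}\le6M\lambda . \]

For $x>\xi(r_0)$ we have $-\lambda\le A(z)-A(0)\le4M\lambda$. By the estimate at $\xi(r_0)$ and the monotonicity of $s$, we also have $0\le A(s(x-X))-A(0)\le10M\lambda$. This gives the claim there. The region $x<\xi(1-r_0)$ is symmetric.
\end{proof}

The last lemma replaces a one-sided bound on $m[v]$, which is not available for data that are merely bounded.

\begin{lemma}[Two-point maximum principle]\label{lem:max}
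Let $K:=5\kappa\lambda$, $\ell_+(r):=r+K$ and $\ell_-(r):=1-r+K$, and let $I_\pm$ be the corresponding functionals \eqref{eq:I}. Then
\[ \min(I_+,I_-)(x,y,t)\le4M\lambda\qquad\text{for all }x\le y,\ t\ge0 . \]
\end{lemma}

\begin{proof}
On $[-\lambda,1+\lambda]$ the functions $\ell_\pm$ and $\phi+K$ are positive. We first treat $t=0$. Put $\omega_\pm:=\ell_\pm(s)/(\phi(s)+K)$. By \eqref{eq:H1}, \eqref{eq:H2} and $|s'|\le\kappa\phi(s)$,
\[ \omega_\pm\ge1,\qquad\min(\omega_+,\omega_-)\le M,\qquad|\omega_\pm'|\le2\kappa\,\omega_\pm . \]
If $|r-s(x)|\le\lambda$, then $\ell_\pm(r)/(\phi(r)+K)\le2\omega_\pm(x)$. With $s$ in place of $v$, the functional $I_\pm$ equals $-K\int_x^y\omega_\pm$. Comparing $v_0$ with $s$ in the second form of \eqref{eq:I}, we get
\begin{align*}
I_\pm(x,y,0)&\le-K\int_x^y\omega_\pm+\lambda(y-x)+2\lambda\big(\omega_\pm(x)+\omega_\pm(y)\big)\\
&\le4\lambda\,\omega_\pm(x)+(\lambda+4\kappa\lambda-K)\int_x^y\omega_\pm\ \le\ 4\lambda\,\omega_\pm(x).
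\end{align*}
This proves the lemma at $t=0$.

If the lemma fails, there are $T,\alpha>0$ such that $\Phi:=\min(I_+,I_-)-\alpha t$ has supremum greater than $4M\lambda$ on $\{x\le y,\ 0\le t\le T\}$. As $|x|\to\infty$ we have $v_x\to0$, and hence $q\to1$, uniformly on $[0,T]$. So $q>0$ outside some interval $[-L,L]$, and projecting $x$ and $y$ onto that interval does not decrease $\Phi$. The supremum is therefore attained, necessarily with $t>0$ and $x<y$.

Both derivatives $\del_xI_\pm$ have the sign of $q(x)$, and both derivatives $\del_yI_\pm$ have the sign of $-q(y)$. Maximality thus forces
\[ q(x)=q(y)=0,\qquad q_x(x)\le0\le q_x(y). \]
By Proposition~\ref{prop:twopoint}, $\del_tI_\pm\le0$ at this point. Then $\Phi$ is strictly larger at slightly earlier times, a contradiction.
\end{proof}

\section{Functional Estimates}\label{sec:functional}

Throughout this section the hypotheses of Theorem~\ref{thm:contraction} are in force, and $u\in s+H^1(\R)$ is a function of $x$ alone. Constants may depend on $A$ and $\phi$. We write $f\asymp g$ if $cg\le f\le Cg$.

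There are $k_\pm>0$ with $\phi(s(x))\asymp e^{-k_\pm|x|}$ for $\pm x\ge0$. Put $R_\pm:=k_\pm^{-1}\log(1/\delta)$. Then, uniformly in $\delta$,
\begin{equation}\label{eq:rho}
\rho\asymp\min\big(1,e^{k_\pm(R_\pm-|x|)}\big),\qquad1-\rho\asymp\min\big(1,e^{k_\pm(|x|-R_\pm)}\big)\qquad(\pm x\ge0).
\end{equation}
The weight $\rho(1-\rho)$ in the bad term $B$ is thus concentrated near $-R_-$ and $R_+$, far from the shock layer. We will show that either $\DD$ is bounded below, or $u$ is close to the end states near these two points. In the second case $\mu(u)$ is small there, and $D$ dominates $B$.

\begin{proposition}[Values between the end states]\label{prop:inside}
If $\delta$ is small enough, there are $c,C>0$ such that whenever $0\le u\le1$,
\[ \DD(u)+CY(u)^2\ge c\Big(D(u)+\int w_x^2\,dx\Big). \]
\end{proposition}

\begin{proof}
We will fix a small $\tau>0$ and then take $\delta\le\tau$ small in terms of $\tau$. Constants depend on $\tau$ or $\delta$ only when a subscript says so. By Taylor's theorem and \eqref{eq:rho},
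\begin{equation}\label{eq:Bbound}
|B|\le C\int\rho(1-\rho)w^2\,dx\le C .
\end{equation}

\emph{Step 1: a representation of $w$.} By \eqref{eq:j}, $w_x+\rho\beta w=j$. Here $\beta:=(\phi(u)-\phi(s))/w$, with $\beta:=\phi'(s)/A'(s)$ where $w=0$, and $|\beta|\le C$. With $G(x,y):=\exp(-\int_y^x\rho\beta)$ we get
\[ w(x)=G(x,0)w(0)+w_1(x),\qquad w_1(x):=\int_0^xG(x,y)j(y)\,dy . \]
Now $Y=\int\rho kw\,dx$ for a function $k\asymp1$. Since $G>0$, and $\rho\,G(\cdot,0)\ge c$ on $[0,1]$,
\begin{equation}\label{eq:w0}
|w(0)|\le C\Big(|Y|+\int\rho|w_1|\,dx\Big).
\end{equation}
We always have $G\le C_\delta$ and $\int j^2\le CD$, so $w_1^2\le C_\delta|x|D$. This gives $\int\rho w^2\le C_\delta(D+Y^2)$, and then $\int w_x^2\le C_\delta(D+Y^2)$. It therefore suffices to bound $D$ by a multiple of $\DD+CY^2$.

If $|Y|\ge1$, then $D=\DD+B\le\DD+CY^2$. If $\DD\ge\tau$, then $D\le(1+C/\tau)\DD$. So we assume from now on that $|Y|\le1$ and $\DD\le\tau$.

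\emph{Step 2: the shape of $u$.} We claim that there is $L$, depending on $\tau$ but not on $\delta$ or $u$, such that
\begin{equation}\label{eq:tails}
u\le C\tau/\rho\ \text{ on }[L,\infty),\qquad1-u\le C\tau/\rho\ \text{ on }(-\infty,-L].
\end{equation}
Write $\theta:=A(u)$ and $\Theta:=A(1)-A(0)$. Expanding the definition of $\DD$ gives
\[ \DD=\int F\,dx-\delta\int\rho\,dx-\int_0^1\frac{\phi A'}{\mu}\,dr,\qquad F:=\frac{\theta_x^2}{\mu(u)}+\rho\theta_x+\rho\mu(u). \]
For small $\delta$ we have $\delta\int\rho\le\tau$, and so $\int F\le\Theta+2\tau$. Since $\rho\le1$, we have the pointwise bounds
\begin{equation}\label{eq:F}
F\ge\tfrac34\rho\mu(u),\qquad F\ge\rho\,(2|\theta_x|+\theta_x)\ge\rho|\theta_x|.
\end{equation}
The first of these, and the assumption $|Y|\le1$, give respectively
\[ \int\rho\min(u,1-u)\le C,\qquad\Big|\int_{x>0}\rho u-\int_{x<0}\rho(1-u)\Big|\le C . \]

By \eqref{eq:rho} there is an interval $\mathcal W=[-R_-+C_\tau,R_+-C_\tau]$ on which $\rho\ge1-\tau$, and $\int_{\R\setminus\mathcal W}\rho\le C_\tau$. Suppose that $u>\tau$ on $\mathcal W\cap(-\infty,L]$, where $L>0$. Then $\int_{x<L}\rho(1-u)\le C_\tau$, hence $\int_{x>0}\rho u\le C_\tau$, and hence $\int_0^L\rho\le C_\tau$, with constants independent of $L$. This is impossible if $L$ is large in terms of $\tau$ and $\delta$ is so small that $[-L,L]\subset\mathcal W$. Fix such an $L$, large enough that also $s(L)\le\tau$ and $s(-L)\ge1-\tau$. By this argument and its mirror image, there are $x_1,x_2\in\mathcal W$ with
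\[ x_1\ge-L,\quad u(x_1)\ge1-\tau,\qquad x_2\le L,\quad u(x_2)\le\tau . \]

If $x_2<x_1$, then \eqref{eq:F} gives $\int F\ge3(1-\tau)(\Theta-C\tau)$, which is impossible for small $\tau$. So $x_1<x_2$. The interval $[x_1,x_2]$ contributes at least $\Theta-C\tau$ to $\int\rho|\theta_x|$, so its complement contributes at most $C\tau$. For $x\ge L$ we have $\rho\ge c\rho(x)$ on $[x_2,x]$. This proves the first half of \eqref{eq:tails}, and the second half is symmetric.

\emph{Step 3: the bad term.} Let $\hat x:=\min(|x|,R_\pm)$ for $\pm x\ge0$. We give the estimates for $x\ge0$, those for $x\le0$ being symmetric. On $[L,R_+]$ we have $\rho\ge c$ and $u,s\le C\tau$. Since $\phi'(0)>0$, it follows that $\rho\beta\ge c$ there if $\tau$ is small. Moreover $\int_{R_+}^\infty\rho|\beta|\le C$. Therefore
\[ G(x,y)\le Ce^{-c(\hat x-\hat y)}\quad(L\le y\le x),\qquad G(x,y)\le C_\tau e^{-c\hat x}\quad(0\le y\le\min(x,L)). \]
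By \eqref{eq:tails}, for $x\ge L$,
\[ \int_L^xj^2\le D\sup_{[L,x]}\mu(u)\le C\min\big(1,\tau/\rho(x)\big)D\le C\big(\tau/\rho(x)\big)^{1/2}D . \]
The Cauchy--Schwarz inequality now gives, on all of $\R$,
\[ w_1(x)^2\le C_\tau e^{-2c\hat x}D+C\,(1+|x|-\hat x)\big(\tau/\rho(x)\big)^{1/2}D . \]
Inserting this in \eqref{eq:w0} yields $w(0)^2\le C_\tau\log^2(1/\delta)\,(D+Y^2)$. By \eqref{eq:rho}, for some $c'>0$,
\[ \int\rho(1-\rho)e^{-2c\hat x}\,dx\le C\delta^{c'},\qquad\int\rho^{1/2}(1-\rho)(1+|x|-\hat x)\,dx\le C . \]
So \eqref{eq:Bbound} gives
\[ |B|\le C\tau^{1/2}D+C_\tau\delta^{c'}\log^2(1/\delta)\,(D+Y^2). \]
Choosing first $\tau$ and then $\delta$, we make this at most $\frac12(D+Y^2)$. Then $D\le2\DD+Y^2$.
\end{proof}

We now fix $\delta$ and allow constants to depend on it. The parameter $\delta'$ has played no role so far. It is used to control the values of $u$ outside $[0,1]$.

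\begin{proposition}[Arbitrary values]\label{prop:outside}
If $\delta'$ is small enough, there are $c_1,C_1>0$ such that for all $u\in s+H^1$,
\[ \DD(u)+C_1Y(u)^2\ge c_1\int w_x^2\,dx . \]
\end{proposition}

\begin{proof}
The constants below do not depend on $\delta'$. Let $\bar u:=\max(0,\min(u,1))$, and put
\[ \bar w:=A(\bar u)-A(s),\quad e:=w-\bar w,\quad\Omega:=\{e\ne0\},\quad E:=\norm{e_x}_{L^2},\quad T:=\norm{\rho}_{L^2(\Omega)} . \]
Write $Y=Y(u)$. On $\Omega$ we have $m[\bar u]=0$ and $\mu(\bar u)=\delta$. Also $\int_\Omega e_x\phi(u)\,dx=0$, being the integral of the derivative of a function of $u$ that vanishes on $[0,1]$. Hence
\begin{equation}\label{eq:split}
D(\bar u)\ge\delta T^2,\qquad\DD(u)=\DD(\bar u)+\frac{E^2}{\delta'}+\int_\Omega\rho\,\big(e_x+\phi(u)\big)\,dx .
\end{equation}
We have $\int\rho|e_x|\le TE$. The bounds on $Q''$ and $\eta''$ give $|\phi(u)|\le C(|e|+e^2)$ on $\Omega$, and $u-\bar u=ke$ with $k\asymp1$. We claim that
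\begin{equation}\label{eq:e}
\int\rho|e|\le CT(E+|Y|),\qquad\int\rho e^2\le C(E^2+Y^2).
\end{equation}

Fix $L'$ such that $\int_{|x|>L'}\rho\le\int_{|x|<L'}\rho\min(s,1-s)$. For $|x_0|\le L'$, Fubini's theorem and the exponential tails \eqref{eq:rho} give
\[ \int\rho\,|e-e(x_0)|\le C\int\rho|e_x|\le CTE,\qquad\int\rho\,|e-e(x_0)|^2\le CE^2 . \]
This proves \eqref{eq:e} if $e$ vanishes somewhere in $[-L',L']$. Otherwise $T\ge c$ and $e$ has one sign on that interval, say $e>0$. Then $Y(\bar u)\ge0$ by the choice of $L'$, so
\[ Y\ge\int\rho ke\ge c\,e(0)-CE . \]
Thus $|e(0)|\le C(E+|Y|)$, and \eqref{eq:e} follows again.

Since $T\le C$, \eqref{eq:e} also gives $|Y(\bar u)|\le C(E+|Y|)$. Applying Proposition~\ref{prop:inside} to $\bar u$ in \eqref{eq:split}, we obtain
\[ \DD(u)\ge c\,T^2+c\int\bar w_x^2+\frac{E^2}{\delta'}-C(E^2+Y^2)-CT(E+|Y|). \]
We absorb the last term by Young's inequality and take $\delta'$ small. Since $w_x=\bar w_x+e_x$, the proposition follows.
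\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We first combine the lemmas of Section~\ref{sec:lemmas}, in the notation of that section.

\begin{proposition}[Stability in $L^\infty$]\label{prop:Linf}
Under \eqref{eq:small} there is a shift $\gamma$ with $|\gamma'|\le8\lambda$ such that, for all $t\ge0$,
\[ |v-s_\gamma|\le50\kappa M\lambda,\qquad\big|\gamma(t)-\X(V(t))+\X(V_0)\big|\le16\lambda . \]
\end{proposition}

\begin{proof}
Take $\tilde v$ from Lemma~\ref{lem:regularize}, and put $X(t):=\X(\tilde V(t))-\X(S)$ and $\gamma(t):=X(t)-X(0)$. The two assertions about $\gamma$ follow from \eqref{eq:Xlip}.

By \eqref{eq:H2} we have $|h|\le\int_{1/8}^{7/8}\phi^{-1}\le M$ on $[\frac18,\frac78]$. Since $|\tilde V_0-S|\le2\lambda+\lambda|x|$, for $r\in\{\frac14,\frac34\}$ we get
\[ S^*(r)-2\lambda-\lambda|h(r)|\le\tilde V_0^*(r)\le2\lambda+\max_\pm S^*(r\pm\lambda). \]
Hence $|\tilde V_0^*(r)-S^*(r)|\le3M\lambda$ and $|X(0)|\le12M\lambda$. As $|\del_xA(s)|=\phi(s)\le1/2$, Lemma~\ref{lem:steady} gives
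\[ |A(\tilde v)-A(s_\gamma)|\le17M\lambda . \]
Because $A'\ge1/\kappa$, it remains to prove that $|A(v)-A(\tilde v)|\le32M\lambda$.

Fix $t$, and suppose that $A(v(x))-A(\tilde v(x))>16M\lambda$. Let $z$ solve the ODE $m[z]=-K$, with $K=5\kappa\lambda$ and $A(z(x))=A(\tilde v(x))+16M\lambda$. Let $[x,y)$ be the maximal interval on which $\tilde v<z<v$. By Lemma~\ref{lem:regularize},
\begin{equation}\label{eq:mass}
\int_x^y(v-z)+\int_x^y(z-\tilde v)\le4\lambda .
\end{equation}
On this interval the function $e:=A(z)-A(\tilde v)$ satisfies
\[ e'\ge-K-2\lambda-(z-\tilde v)\ge-7M^2\lambda-(z-\tilde v). \]
So $z-\tilde v\ge e\ge5M\lambda$ on $[x,\min(y,x+1/M)]$. By \eqref{eq:mass} this forces $y<x+1/M$. Then $z(y)>\tilde v(y)$, and so $z(y)=v(y)$.

The functionals $I_\pm$ vanish when $v$ is replaced by $z$. Also $\ell_\pm/(\phi+K)\ge1/2$ on $[-\lambda,1+\lambda]$. Subtracting the two versions of \eqref{eq:I}, we find for both signs
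\[ I_\pm(x,y,t)=\int_{z(x)}^{v(x)}\frac{\ell_\pm A'}{\phi+K}\,dr\mp\int_x^y(v-z)\ge\tfrac12\big(A(v(x))-A(z(x))\big)-4\lambda . \]
Lemma~\ref{lem:max} now gives $A(v(x))-A(z(x))\le16M\lambda$. Hence $A(v)-A(\tilde v)\le32M\lambda$. The opposite bound follows from the symmetry $(x,u)\mapsto(-x,1-u)$, which preserves all the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:=u_0-s$, $g(\lambda):=\int(|f|-\lambda)_+\,dx$ and $N:=70\kappa M$. We will find a shift with $|\gamma'|\le1/(4M)$ such that
\begin{equation}\label{eq:K}
\int\big(|u(t)-s_\gamma(t)|-N\lambda\big)_+\,dx\le37\,g(\lambda)\qquad\text{for all }\lambda>0,\ t\ge0 .
\end{equation}

We may assume that $f\in C_c^\infty$ and $f\ne0$. Indeed, truncating, cutting off and mollifying $f$ do not increase $g$. The corresponding solutions converge in $L^1_{loc}$, a subsequence of the shifts converges locally uniformly, and \eqref{eq:K} passes to the limit by Fatou's lemma.

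Let $v^\lambda$ be the solution with datum $s+\max(-\lambda,\min(f,\lambda))$. By the $L^1$ contraction,
\[ \lVert u(t)-v^\lambda(t)\rVert_{L^1}\le g(\lambda),\qquad\lVert v^{\lambda'}(t)-v^\lambda(t)\rVert_{L^1}\le g(\lambda)\quad(\lambda\le\lambda'). \]
For $\lambda\le\lambda_0$, let $\gamma_\lambda$ be the shift given by Proposition~\ref{prop:Linf} for $v^\lambda$. The oscillation of a primitive is bounded by the $L^1$ norm of its derivative. So that proposition and \eqref{eq:Xlip}, used at times $0$ and $t$, give
\begin{equation}\label{eq:shifts}
|\gamma_\lambda(t)-\gamma_{\lambda'}(t)|\le4g(\lambda)+32\lambda'\qquad(\lambda\le\lambda'\le\lambda_0).
\end{equation}
Let $\lambda_*$ be the largest $\lambda\in(0,\lambda_0]$ with $g(\lambda)\ge\lambda$, and take $\gamma:=\gamma_{\lambda_*}$. Then $|\gamma'|\le8\lambda_0=1/(4M)$. There are three ranges of $\lambda$.
\begin{itemize}
\item If $\lambda\le\lambda_*$, then $\lambda_*\le g(\lambda)$. By \eqref{eq:shifts}, $\norm{s_{\gamma_\lambda}-s_\gamma}_{L^1}=|\gamma_\lambda-\gamma|\le36g(\lambda)$, while $|v^\lambda-s_{\gamma_\lambda}|\le N\lambda$.
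\item If $\lambda_*<\lambda\le\lambda_0$, then $g(\lambda_*)=\lambda_*$, so $|\gamma_\lambda-\gamma|\le36\lambda$. Since $|s'|\le\kappa/2$, we get $|v^\lambda-s_\gamma|\le50\kappa M\lambda+18\kappa\lambda\le N\lambda$.
\item If $\lambda>\lambda_0$, the maximum principle gives $|v^\lambda-s_\gamma|\le1+\lambda\le N\lambda$.
\end{itemize}
In each case $u-s_\gamma$ is the sum of a function bounded by $N\lambda$ and a function of $L^1$ norm at most $37g(\lambda)$. This proves \eqref{eq:K}.

For $1<p<\infty$ we have $|r|^p=p(p-1)\int_0^\infty(|r|-\lambda)_+\lambda^{p-2}\,d\lambda$. Integrating \eqref{eq:K} against $\lambda^{p-2}$ therefore gives
\[ \norm{u(t)-s_\gamma(t)}_{L^p}\le37^{1/p}N^{1-1/p}\norm{f}_{L^p}. \]
The cases $p=1$ and $p=\infty$ follow by letting $\lambda\to0$ and $\lambda\downarrow\norm{f}_{L^\infty}$. All assertions of the theorem now follow from Lemma~\ref{lem:constants}.

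Finally, \eqref{eq:Lp} persists if $Q,\eta$ are only $C^{1,1}$ and satisfy \eqref{eq:convex} almost everywhere. Mollification preserves \eqref{eq:convex}, and profiles and solutions depend continuously on the nonlinearities \cite{KR}. So \eqref{eq:K} passes to the limit as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
All terms in the statement scale in the same way under $(x,t)\mapsto(x/\nu,t/\nu)$, so it suffices to treat \eqref{eq:normal}. Define $H$ by \eqref{eq:H}, with $\delta$ and $\delta'$ as in Section~\ref{sec:functional}. Then $H''$ lies between two positive constants. Let $\gamma$ solve
\[ \gamma'=(C_1+1)\,Y\big(u(\cdot+\gamma,t)\big),\qquad\gamma(0)=0 . \]
The quantity $\int\operatorname{dist}(u,[0,1])^2dx$ is non-increasing, and $\rho,\rho'\in L^1\cap L^2$. Hence the right side is bounded and Lipschitz in $\gamma$, uniformly in $t$, and $\gamma$ is a globally defined shift. If $u_0$ is bounded, Propositions~\ref{prop:entropy} and~\ref{prop:outside} give
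\[ \frac{d}{dt}\int H(u|s_\gamma)\,dx\le-\frac{|\gamma'|^2}{(C_1+1)^2}-c_1\int\big|\del_x\big(A(u)-A(s_\gamma)\big)\big|^2dx, \]
which is the claim.

In general, let $u^n$ be the solution whose datum is $u_0$ truncated at $\pm n$. Then $u^n-u\to0$ in $L^1$, uniformly in $t$. Since $\int(|u^n|-k)_+^2\le\int(|u_0|-k)_+^2$ for every $k\ge1$, the same convergence holds in $L^2$. The shifts then converge in $C^1_{loc}$. The integrated inequality between any two times passes to the limit by lower semicontinuity.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We return to the form \eqref{eq:main} of the equation. In the first example, a perturbation of height one and length $\Lambda$ reaches the shock within unit time. A fixed fraction of its mass then occupies a layer of width $\Lambda^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(a)]
By the scalings of Section~\ref{sec:time}, it suffices to give an example with $\nu=1$, $s_\pm=\mp1$, $1\le Q''\le\Lambda^2$ and $\Lambda^{-2}\le\eta''\le1$. Choose such $Q$ and $\eta$, smooth and even, with $Q(\pm1)=0$ and
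\[ Q''=\begin{cases}1&\text{on }[0,1-2/\Lambda],\\ \Lambda^2&\text{on }[1-1/\Lambda,\infty),\end{cases}\qquad
\eta''=\begin{cases}1&\text{on }[0,1/4],\\ \Lambda^{-2}&\text{on }[1/2,\infty).\end{cases} \]
Put $\phi:=-Q$. Then $\phi(0)=\int_0^1(1-r)Q''\,dr\le3$ and $\phi(1-1/\Lambda)\ge1/2$. By concavity,
\[ \tfrac12\min\big(1,\Lambda(1-|r|)\big)\le\phi(r)\le3\qquad(|r|\le1). \]
The odd profile solves $\eta''(s)s'=-\phi(s)$. It follows that $|s(x)|\ge1-1/\Lambda$ for $x\ge2$. It also follows that the interval $E:=\{x>0:\frac12\le|s|\le\frac34\}$ lies in $[\frac1{12},2]$ and has length at most $\Lambda^{-2}$.

Take an odd $v_0\in C_c^\infty$ whose restriction to $x>0$ is supported in $[1,\Lambda]$, has values in $[0,2]$, and has integral $\Lambda$. Then $\norm{v_0}_{L^p}\le4\Lambda^{1/p}$. Let $v$ solve the linearized equation
\[ v_t+(Q'(s)v)_x=(\eta''(s)v)_{xx} \]
with datum $v_0$. It is odd, and it is non-negative on $x>0$ by the maximum principle. For bounded $f\ge0$, define
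\[ \psi_f(x):=\int_0^x\frac1{\phi(s(y))}\int_y^\infty f|s'|\,dy'\,dy . \]
Then $\psi_f(0)=0$ and $\eta''(s)\psi_f''+Q'(s)\psi_f'=-f$, so
\[ \frac{d}{dt}\int_0^\infty\psi_f\,v\,dx=-\int_0^\infty fv\,dx . \]

For $f=1$ we have $\psi_f'=(1-|s|)/\phi(s)$. This is at most $2$ everywhere and at most $2/\Lambda$ for $x\ge2$, so $\psi_f\le6$ on $[0,\Lambda]$. Hence $\int_0^\infty\!\int_0^\infty v\,dx\,dt\le6\Lambda$, and there is $t_1\le1728$ with $\int_0^\infty v(t_1)\,dx\le\Lambda/288$.

For $f=\chi_E$ we have $\psi_f\le1$ everywhere and $\psi_f\ge1/144$ on $[\frac1{12},\infty)$. Therefore
\[ \int_0^{t_1}\!\!\int_Ev\,dx\,dt\ge\frac\Lambda{144}-\frac\Lambda{288}. \]
So $\int_Ev(t)\,dx\ge c\Lambda$ at some time $t$, with $c$ absolute. By H\"older's inequality,
\[ \norm{v(t)}_{L^p(E)}\ge c\Lambda\,|E|^{-(1-1/p)}\ge\tfrac c4\,\Lambda^{3(1-1/p)}\norm{v_0}_{L^p}. \]

Now let $u$ have datum $s+\zeta v_0$. As $\zeta\to0$, $(u(t)-s)/\zeta\to v(t)$ locally uniformly, by differentiable dependence on smooth data. Since $u(t)$ and $s$ are odd, the functions $u(t)-s(\cdot\pm h)$ have equal norms. Since $s$ lies between its translates $s(\cdot\pm h)$, we get
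\[ \norm{u(t)-s}_{L^p}\le2\norm{u(t)-s(\cdot-h)}_{L^p}\qquad\text{for every }h . \]
Taking $\zeta$ small proves the claim. If $\eta''\equiv1$, the argument is the same with $|E|\le1$.
\end{proof}

In the second example, large perturbations rule out all non-monotone weights and small perturbations rule out all monotone ones.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(b)]
For $|x|\le10$ put $s(x):=-\int_0^xe^{-y^2/2}dy$, and define $Q$ on $s([-10,10])$ by $Q(s)=s'$. Then $Q<0$, $Q'(s(x))=-x$ and $Q''(s(x))=e^{x^2/2}$. Extend $Q$ to a smooth even function satisfying \eqref{eq:convex} for some $\Lambda$. The equation $s'=Q(s)$ extends $s$ to the stationary shock joining the two zeros of $Q$.

Let $u_0=s+v$ with $v\in C_c^\infty$. The function $(t,h)\mapsto\frac12\int a(x-h)|u(x,t)-s(x-h)|^2dx$ is $C^1$ on $[0,\infty)\times\R$. Its partial derivatives at $(0,0)$ are $R_a(v)$ and $-Y_a(v)$, where
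\[ R_a(v):=-\int(av)'\big(v'-Q(s+v)+Q(s)\big)\,dx,\qquad Y_a(v):=\frac12\int a'v^2\,dx-\int as'v\,dx . \]
It suffices to find $v$ with $Y_a(v)=0$ and $R_a(v)>0$.

\emph{Suppose that $a$ is not monotone.} With $F(v,s):=\int_0^vrQ'(s+r)\,dr$ we have
\[ v\,\del_x\big(Q(s+v)-Q(s)\big)=\del_xF(v,s)+O(v^2),\qquad\operatorname{sign}(v)F(v,s)\ge\frac{|v|^3}{3\Lambda}-Cv^2 . \]
So whenever $a'v\ge0$ everywhere,
\[ R_a(v)\ge\frac1{3\Lambda}\int|a'||v|^3\,dx-C\norm{v}_{H^1}^2 . \]
Choose nonzero test functions $v_1\ge0$ supported in $\{a'>0\}$ and $v_2\le0$ supported in $\{a'<0\}$. For large $T$, the functional $R_a$ is positive on the whole segment from $Tv_1$ to $Tv_2$, while $Y_a(Tv_1)>0>Y_a(Tv_2)$. So $Y_a$ vanishes at some point of the segment.

\emph{Suppose that $a$ is monotone.} Let $J=(-10,0)$ if $a'\ge0$, and $J=(0,10)$ otherwise. Then $k:=a'/(2a)$ satisfies $-xk\ge0$ on $J$. For $v=a^{-1/2}z$ with $z\in H_0^1(J)$, the quadratic part of $R_a(v)$ is
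\[ -\int_J(z'+kz)(z'-kz+xz)\,dx=\int_J\Big[-z'^2+\big(k^2-xk+\tfrac12\big)z^2\Big]dx\ge\int_J\big[-z'^2+\tfrac12z^2\big]dx . \]
Since $(\pi/5)^2<1/2$, this is positive definite on the span of $z=\sin(\pi x/10)$ and $z=\sin(\pi x/5)$. The linear part of $Y_a$ does not vanish on the first of these, which has one sign on $J$. By density, there is a plane in $C_c^\infty(J)$ on which the quadratic part of $R_a$ is positive definite and the linear part of $Y_a$ is nonzero. On a small circle about the origin in this plane, $R_a$ is positive and $Y_a$ changes sign. This gives the required $v$.
\end{proof}

\end{document}
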